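\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}

\title[Linnik's conjecture at square levels]{Linnik's mini-square conjecture for almost all square levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study rational points of fixed height near the equator of the two-dimensional sphere. We prove the primitive form of Linnik's conjecture on two squares and a mini-square for almost all odd squares, and for almost all squares of primes. Using the recently obtained zero-free half-plane for Dirichlet $L$-functions, we show further that for almost every odd $\ell$ the equation $x^2+y^2+z^2=\ell^2$ has a primitive solution with $0<z\le(\log\ell)^C$. This is best possible apart from the value of $C$. We deduce that the least spacing predicted by Bourgain, Sarnak, and Rudnick is attained at almost every odd height.
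\end{abstract}

\maketitle

\section{Introduction}

Lattice points on a large sphere are expected to look like a random sample, even at very small scales. One of the oldest tests of this expectation asks how close they come to the equator. The sphere $x^2+y^2+z^2=n$ carries about $n^{1/2}$ lattice points, and the coordinate $z$ has about $n^{1/2}$ possible values. The random model thus predicts a point with $z$ almost bounded. The following is the primitive form of a conjecture of Linnik \cite[Chapter XI]{Lin}.

\begin{conj}\label{conj:Linnik}
Let $\eps>0$. Every $n\not\equiv0,4,7$ (mod $8$) has a representation $n=x^2+y^2+z^2$ with $\gcd(x,y,z)=1$ and $|z|\ll_\eps n^\eps$.
\end{conj}

Pointwise results remain far from this. Following work of Golubeva and Fomenko \cite{GF}, Humphries and Radziwi\l\l\ \cite{HR} obtained $|z|\ll n^{4/9+\eps}$ for squarefree $n\equiv3$ (mod $8$), and the exponent $1/3$ under the Lindel\"of Hypothesis. On average much more is known. Wooley \cite{Woo} proved Linnik's original conjecture for almost all $n$, and Sun and Zhao \cite{SZ} identified the optimal scale $\sqrt{\log n}$. These theorems say nothing about perfect squares, which are too sparse to be seen by such averages.

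The square levels correspond to the rational points of odd height $\ell$,
$$
\Omega_\ell=\{\ell^{-1}(x,y,z)\mid (x,y,z)\in\Z^3,\ x^2+y^2+z^2=\ell^2,\ \gcd(x,y,z)=1\}.
$$
Let $z(\ell)$ be the least positive integer $z$ that occurs here. Burrin and Gr\"obner \cite{BG} studied the small-scale distribution of $\Omega_\ell$. They deduced from Deligne's bound that every odd square $n=\ell^2$ has a primitive representation with $|z|\ll n^{1/3+\eps}$. They also observed that optimal equidistribution in caps around the coordinate poles would only lower the exponent to $1/4$. Our first result reaches the conjectured bound for almost all odd squares.

\begin{thm}\label{thm:eps}
Let $\eps,A>0$. Then $z(\ell)\le\ell^\eps$ for all but $O_{\eps,A}(X(\log X)^{-A})$ odd integers $\ell\le X$.
\end{thm}

The proof uses only classical zero-free regions. To go below every power of $\ell$ we use the following recent result, which is at present available as a preprint.

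\begin{thm}[OpenAI \cite{OAI}]\label{thm:QRH}
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
\end{thm}

Our main result and its two corollaries rely on Theorem \ref{thm:QRH}. Any fixed zero-free half-plane $\Re s>\sigma_0$ with $\sigma_0<1$ would serve, with different constants.

\begin{thm}\label{thm:main}
Let $(\log X)^{10^7}\le Z\le X^{1/4}$. The number of odd $\ell\le X$ with $z(\ell)>Z$ is $O\big(XZ^{-1/10^6}\big)$.
\end{thm}

In particular, the exceptional set in Theorem \ref{thm:eps} has size $O_\eps(X^{1-c})$ for some $c=c(\eps)>0$. A standard sieve bound shows that a power of the logarithm is needed.

\begin{prop}\label{prop:lower}
For $X\ge2$ and $Z\ge1$, the number of odd $\ell\le X$ with $z(\ell)\le Z$ is $O(XZ/\log X)$.
\end{prop}

\begin{coro}\label{coro:polylog}
There is an absolute constant $C$ such that
$$
\frac{\log\ell}{\log\log\ell}\le z(\ell)\le(\log\ell)^C
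$$
for almost all odd $\ell$. The upper bound also holds for almost all primes $\ell$.
\end{coro}

We have not optimized the constants. We do not prove Conjecture \ref{conj:Linnik} for every odd square. That statement would give gaps of size $O(x^\eps)$ between sums of two squares, as the proof of Proposition \ref{prop:lower} shows.

\subsection{Least spacing}

Among $N$ random points on $S^2$, the closest two are at distance about $N^{-1}$, while the pigeonhole principle guarantees only $O(N^{-1/2})$. Bourgain, Sarnak, and Rudnick \cite{BSR} conjectured that lattice points follow the random model. Since $|\Omega_\ell|=\ell^{1+o(1)}$, the next statement confirms this for almost all square levels.

\begin{coro}\label{coro:spacing}
For almost all odd $\ell$, and for almost all primes $\ell$, the least distance between distinct points of $\Omega_\ell$ lies between $\ell^{-1}$ and $2\ell^{-1}(\log\ell)^C$.
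\end{coro}

\subsection{From the sphere to short exponential sums}

We use no automorphic forms. The square level enters through the factorization $\ell^2-z^2=(\ell+z)(\ell-z)$. If both factors are composed of primes $\equiv1$ (mod $4$), then their product is a sum of two coprime squares. It is therefore enough to write $2\ell=m_1+m_2$, where $m_1$ and $m_2$ are very close and each is a product of two such primes. We apply the circle method in each short window separately. This requires that, in almost every window, the exponential sum over these products is small at all minor arc frequencies at once.

This is a problem of local Fourier uniformity, and our treatment owes its outline to work on the Liouville function. The mean value argument of Section \ref{sec:windows} follows Matom\"aki and Radziwi\l\l\ \cite{MR}. The reduction to an inverse problem for the frequencies, and the use of a mixing lemma, are due to Matom\"aki, Radziwi\l\l, and Tao \cite{MRT}. Lifting the frequencies to larger scales is an idea of Walsh \cite{W1}. It was made polynomially effective for windows of length $X^\eps$ in \cite{MRSTT}, and in that range our inverse theorem is a variant of the arguments given there. Under GRH, Walsh \cite{W2} reached windows of polylogarithmic length for correlations of fixed size. He did so by lifting with very small losses and then descending with a mixing lemma, and we follow the same plan. See also \cite{Pil} for recent unconditional progress.

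Our weights are sparse, so we need to save a power of the window length even when that length is polylogarithmic. This is achieved by Lemma \ref{lm:lifting}. It allows the number of frequencies at each position to grow geometrically, and in return it loses almost nothing in a suitably normalized energy.

\section{Products of Two Primes in Short Windows}\label{sec:windows}

\subsection{Parameters}

We write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance to the nearest integer. Let $X$ be sufficiently large and $\cL=\log X$. Given parameters $V\ge\cL^{10}$ and $P\le X^{1/24}$, we set
$$
W=V^{13},\qquad K=W^5,\qquad H=P^{12},\qquad \Delta=H/X.
$$
We work in one of two settings, which also fix a further parameter $B$.
\begin{enumerate}
\item[(I)] $V=\cL^A$, $P=X^\kappa$, and $B=K^{C_\kappa}$. Here $A\ge10$ and $0<\kappa\le1/24$ are fixed, and $C_\kappa\ge4$ is chosen in \S\ref{sec:descent I}. Implied constants may depend on $A$ and $\kappa$.
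\item[(II)] $P=K^{1000}$ and $B=K^4$. Implied constants are absolute, and we use Theorem \ref{thm:QRH}.
\end{enumerate}
In both settings $P\ge B^{250}\ge K^{1000}$. Theorems \ref{thm:eps} and \ref{thm:main} follow from the next statement, which is proved in Section \ref{sec:circle}.

\begin{thm}\label{thm:additive}
In either setting, all but $O(X/V)$ odd $\ell\in(X/2,X]$ admit an integer $0<z\le2H$ such that $\ell+z$ and $\ell-z$ are both products of two primes $\equiv1$ (mod $4$).
\end{thm}

Let $\cP$ be the set of primes $p\equiv1$ (mod $4$) in $(P,2P]$, and put
$$
N=|\cP|\asymp\frac P{\log P},\qquad \sigma=\sum_{p\in\cP}\frac1p\asymp\frac NP .
$$
Let $g(n)=\log n$ if $n$ is a prime $\equiv1$ (mod $4$), and $g(n)=0$ otherwise. Our weight is
$$
w(m)=\frac2\sigma\sum_{\substack{pn=m\\ p\in\cP}}g(n).
$$
It satisfies $0\le w(m)\ll\cL^2$ for $m\ll X$. Put $x_i=e^{\Delta i}$ for $i\in\Z$, and $\cI=\{i: X/3\le x_i\le X\}$, so that $|\cI|\asymp\Delta^{-1}$. For $i\in\cI$ the window $I_i=(x_i,x_{i+3}]$ has length between $H$ and $4H$. We define
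$$
S_i(\theta)=\sum_{m\in I_i}w(m)e(m\theta),\qquad T_i(\beta)=\int_{I_i}e(u\beta)\,du .
$$
Let $\gamma(a/q)$ be the mean of $e(ab/q)$ over the reduced residues $b$ (mod $4q$) with $b\equiv1$ (mod $4$). It depends only on $a/q\in\T$. The evaluation of Ramanujan sums gives $|\gamma(a/q)|\le2/\varphi(q)$ when $(a,q)=1$.

\subsection{Input from $L$-functions}

For a Dirichlet character $\chi$, put $\iota(\chi)=1$ if $\chi$ or $\chi\chi_{-4}$ is principal, and $\iota(\chi)=0$ otherwise.

\begin{lm}\label{lm:primes}
Let $\chi$ have modulus $q$. Assume $q\le4B$ and $|\tau|\le X^5$ in setting {\rm(I)}, and $q,|\tau|\le e^K$ in setting {\rm(II)}. Then for $P\le y\le X$ we have
\begin{equation}\label{eq:long}
\sum_{n\le y}g(n)\chi(n)n^{i\tau}=\frac{\iota(\chi)}2\,\frac{y^{1+i\tau}}{1+i\tau}+O(yB^{-12}).
\end{equation}
Moreover,
\begin{equation}\label{eq:short}
\Pi(\chi,\tau):=\frac1N\sum_{p\in\cP}\chi(p)p^{i\tau}\ll\frac{\iota(\chi)}{1+|\tau|}+B^{-12}.
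\end{equation}
\end{lm}

\begin{proof}
Detect the class $1$ (mod $4$) by $(1+\chi_{-4})/2$. Apply Perron's formula, truncated at height $y$, to $-L'/L(s-i\tau,\psi)$ for $\psi=\chi$ and $\psi=\chi\chi_{-4}$.

In setting (I), the Vinogradov--Korobov region \cite[\S9.5]{Mon} and Siegel's theorem show that $L(s,\psi)$ has no zeros with $\Re s\ge1-2\cL^{-3/4}$ and $|\Im s|\le3X^5$. Moving the contour to $\Re s=1-\cL^{-3/4}$ gives the error $y\cL^{O(1)}\exp(-\kappa\cL^{1/4})$.

In setting (II), Theorem \ref{thm:QRH} lets us move the contour to $\Re s=8/9$, and on the new contour the logarithmic derivative is $O(K)$. (Should the pole lie near a horizontal edge we adjust the truncation height by $O(1)$.) The error is $O(y^{8/9}K^2)=O(yK^{-100})$.

This proves \eqref{eq:long}, and \eqref{eq:short} follows by partial summation.
\end{proof}

\subsection{A mean value estimate}

\begin{lm}\label{lm:mean}
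Let $q\le B$, $a\in\Z$, $|t|\le X^2$, and $\delta=P/X$. Put
$$
F(x)=\sum_{x<m\le xe^\delta}w(m)e(am/q)m^{it}-\gamma(a/q)\int_x^{xe^\delta}u^{it}\,du .
$$
Then $\int_{X/4}^{4X}|F(x)|\,dx/x\ll PB^{-5}$.
\end{lm}

\begin{proof}
All integers $m$ that contribute are coprime to $4q$. For such $m$ we expand $e(am/q)=\sum_\chi c_\chi\chi(m)$ in characters modulo $4q$. Then $\sum_\chi|c_\chi|\ll B$ and $\sum_\chi\iota(\chi)c_\chi=\gamma(a/q)$. Hence $F=\sum_\chi c_\chi F_\chi$, where $F_\chi$ is defined like $F$, with $\chi(m)$ and $\iota(\chi)$ in place of $e(am/q)$ and $\gamma(a/q)$.

Put $Y=X/P=1/\delta$. Let $\rho$ be the measure on $(Y/10,10Y]$ with mass $g(n)\chi(n)n^{it}$ at each integer $n$ and continuous part $-\frac12\iota(\chi)u^{it}\,du$. Set $E(s)=\rho((e^s,e^{s+\delta}])$. If $\iota(\chi)=1$ then $\chi=1$ on $\cP$. So, for every $\chi$ and $X/4\le e^s\le4X$,
$$
F_\chi(e^s)=\frac2\sigma\sum_{p\in\cP}\chi(p)p^{it}E(s-\log p).
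$$
Plancherel's formula gives
$$
\int_{X/4}^{4X}|F_\chi(x)|^2\frac{dx}x\ll P^2\int_\R|\Pi(\chi,t-\tau)|^2|\widehat E(\tau)|^2\,d\tau,
$$
where $\widehat E(\tau)\ll\min(\delta,|\tau|^{-1})\,|\int u^{-i\tau}d\rho(u)|$.

We split the last integral into three ranges. For $|t-\tau|\le B^{12}$, \eqref{eq:long} gives $\widehat E(\tau)\ll B^{-12}$, so this range contributes $O(B^{-12})$. For $B^{12}<|t-\tau|\le X^5$ we have $\Pi\ll B^{-12}$ by \eqref{eq:short}. Since $E\ll\cL$ and $E$ is supported in an interval of bounded length, this range contributes $O(B^{-24}\cL^2)$. The remaining range contributes $O(Y^2X^{-5})$. Thus $F_\chi$ has $L^2$-norm $O(PB^{-6})$, and the lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Structured frequencies}

\begin{prop}\label{prop:structured}
Fix $q\le B$ and $|t|\le BX^2/H^2$. For all but $O(B^{-2}\Delta^{-1})$ indices $i\in\cI$, we have
$$
S_i(a/q+\beta)=\gamma(a/q)T_i(\beta)+O(HB^{-2})
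$$
for all $a\in\Z$ and all real $\beta$ with $|\beta-t/x_i|\le B/H$.
\end{prop}

\begin{proof}
Let $F_a$ be the function of Lemma \ref{lm:mean} with $2\pi t$ in place of $t$. Then $F_a(x)=\rho_a((x,xe^\delta])$, where $\rho_a$ has mass $w(m)e(am/q)m^{2\pi it}$ at each integer $m$ and continuous part $-\gamma(a/q)u^{2\pi it}\,du$. The difference to be estimated is $\int_{I_i}f\,d\rho_a$, where $f(u)=e(u\beta-t\log u)$. On $I_i$ we have $|f'(u)|=2\pi|\beta-t/u|\ll B/H$.

By Fubini's theorem,
$$
\frac1\delta\int_{I_i}f(x)F_a(x)\frac{dx}x=\int\tilde f\,d\rho_a,\qquad
\tilde f(u)=\frac1\delta\int_{[ue^{-\delta},u)\cap I_i}f(x)\frac{dx}x .
$$
The function $\tilde f$ is bounded by $1$. Outside an $O(P)$-neighborhood of the endpoints of $I_i$, it equals $f+O(BP/H)$ on $I_i$ and vanishes off $I_i$. In this region, the total variation of $\rho_a$ on an interval of length $h\ge1$ is $O(h\cL^2)$. Therefore
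$$
\int_{I_i}f\,d\rho_a\ll\frac1\delta\int_{I_i}|F_a(x)|\frac{dx}x+BP\cL^2 .
$$
The second term is $O(HB^{-2})$. The first term does not depend on $\beta$, and by Lemma \ref{lm:mean} its sum over $i\in\cI$ and $a$ (mod $q$) is $O(XB^{-4})$. Markov's inequality concludes the proof.
\end{proof}

\section{An Inverse Theorem for Local Frequencies}\label{sec:inverse}

For $p\in\cP$ put $s(p)=\lfloor\Delta^{-1}\log p\rfloor$, so that $x_i/p$ is close to $x_{i-s(p)}$. This section proves that frequencies which are often compatible with dilation by primes have the shape treated in Proposition \ref{prop:structured}.

\begin{thm}\label{thm:inverse}
Let $I\subset\cI$ be nonempty and let $\theta_i\in\T$ for $i\in I$. Suppose that at least $|I|N^2/W$ quadruples $(i,i',p,p')\in I^2\times\cP^2$ satisfy
\begin{equation}\label{eq:quadruples}
p\ne p',\qquad i-s(p)=i'-s(p'),\qquad \|p\theta_i-p'\theta_{i'}\|\le P/H .
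\end{equation}
Then there are $1\le q\le B$ and $|t|\le BX^2/H^2$ such that, for at least $B^{-1}\Delta^{-1}$ indices $i\in I$,
$$
\|\theta_i-a_i/q-t/x_i\|\le B/H\quad\text{for some }a_i\in\Z .
$$
\end{thm}

\subsection{Webs}

Let $\cV$ be a finite subset of $\Z\times\T$. We call $v=(i_v,\theta_v)\in\cV$ a vertex with position $i_v$. A \emph{flag} is a pair $u=(v,p)\in\cV\times\cP$. Its prime is $p$, its position is $i_v+s(p)$, and its \emph{lifts} are the $p$ solutions $\xi\in\T$ of $p\xi=\theta_v$. Put
$$
\eps_j=(4K/P)^jH^{-1},\qquad D=N/K .
$$

\begin{defn}
A web of level $j$ consists of the following data.
\begin{enumerate}
\item A finite set $\cV\subset\Z\times\T$ with at most $K^j$ vertices at each position, and masses $\omega(v)>0$ with sum $1$.
\item A finite family of undirected edges, with repetition allowed. Each edge joins two flags $(v,p)$ and $(v',p')$ of equal position, where $p\ne p'$ and $\|p'\theta_v-p\theta_{v'}\|\le P\eps_j$.
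\item A weight $\omega_e(u)\ge0$ at each end $u$ of each edge $e$. For every flag $u=(v,p)$ and every prime $p'$, the sum of $\omega_e(u)$ over the edges from $u$ to flags with prime $p'$ is at most $\omega(v)$.
\end{enumerate}
The energy of an edge $e$ with ends $u,u'$ is $2N^{-2}\sqrt{\omega_e(u)\omega_e(u')}$. The energy of the web is the sum of the energies of its edges.
\end{defn}

The sum of all weights is at most $N^2$, so the energy of a web is at most $1$.

\subsection{The lifting lemma}

\begin{lm}\label{lm:lifting}
Let $0\le j<W$, and consider a web of level $j$ on $\cV$ with energy $\lambda\ge1/(2W)$. Then there is a web of level $j+1$ on a set $\cV'$, with energy at least $\lambda-5K^{-1/2}$, which has the following property. For every $c\in\cV'$ there are at least $D$ primes $p\in\cP$ for which some $v\in\cV$ satisfies
\begin{equation}\label{eq:child}
i_v=i_c-s(p),\qquad\|p\theta_c-\theta_v\|\le2K\eps_j .
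\end{equation}
\end{lm}

We call such a vertex $v$ a \emph{$p$-child} of $c$.

\begin{proof}
\textbf{Step 1: Cells.}
Consider an edge between $(v,p)$ and $(v',p')$. As $\xi$ and $\xi'$ run over the lifts of its ends, $\zeta=\xi-\xi'$ runs over all solutions of $pp'\zeta=p'\theta_v-p\theta_{v'}$. So we may choose for each edge a pair of lifts at distance at most $\eps_j/P$.

Partition $\T$ into half-open arcs of equal length $h$, where $K\eps_j/P\le h\le2K\eps_j/P$. A random rotation of this partition separates a chosen pair with probability at most $1/K$. Fix a rotation for which the edges with separated pairs have energy at most $1/K$, and delete these edges.

A \emph{cell} is a pair $c=(i_c,\theta_c)$, where $i_c\in\Z$ and $\theta_c$ is the midpoint of an arc. We call $(u,c)$ an \emph{incidence} if the flag $u$ has position $i_c$ and has a lift in the arc of $c$. For $u=(v,p)$ this implies \eqref{eq:child}. The chosen lifts of each remaining edge $e$ determine a cell $c(e)$ that is incident to both of its ends.

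\textbf{Step 2: Incidences cannot branch.}
Call a set $\cJ$ of incidences \emph{branching} if it is nonempty and has the following property. For every $(u,c)\in\cJ$, at least $D$ primes occur as the prime of a flag $u'$ such that $(u',c')\in\cJ$ for some cell $c'\ne c$ incident to $u$. We claim that no branching set exists.

Suppose that $\cJ$ is branching. Fix $(u_0,c_0)\in\cJ$ and put $r=4+\lfloor j/10\rfloor$. We choose $(u_1,c_1),\dots,(u_r,c_r)\in\cJ$ in turn, and then a last cell $c_{r+1}$. We do this so that $c_l$ and $c_{l+1}$ are distinct cells incident to $u_l$, and so that the primes $p_0,\dots,p_r$ of these flags are distinct. The number of sets $\{p_0,\dots,p_r\}$ that arise is at least $(D-r)^r/r!\ge P^{0.9r}$.

The arcs of $c_l$ and $c_{l+1}$ contain distinct lifts of $u_l$. Hence
$$
\Big\|\theta_{c_{r+1}}-\theta_{c_0}-\sum_{l=0}^r\frac{a_l}{p_l}\Big\|\le(r+1)h,\qquad p_l\nmid a_l .
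$$
The fraction has exact denominator $p_0\cdots p_r$. Different sets of primes therefore give fractions at distance at least $(2P)^{-2r-2}$ in $\T$. This exceeds $2(r+1)h$, because
$$
2h\le\eps_{j+1}\le P^{-12-0.9j},\qquad(r+1)(2P)^{2r+2}\le P^{11+0.22j}.
$$
We thus obtain at least $P^{0.9r}\ge P^{2.7+0.09j}$ distinct cells $c_{r+1}$, all at the same position. But there are at most $K^jN$ flags at that position, and they are incident to at most $2PK^jN\le P^{2+j/1000}$ cells. This contradiction proves the claim.

\textbf{Step 3: One cell for each flag.}
Start with the set of all incidences, and apply the following rules for as long as one of them removes something.
\begin{enumerate}
\item[(a)] If the remaining incidences at a cell involve fewer than $D$ primes, remove them all and call them \emph{discarded}.
\item[(b)] If a flag has exactly one remaining incidence, remove it and call it \emph{assigned}.
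\end{enumerate}
A nonempty set to which neither rule applies is branching. So every incidence is eventually discarded or assigned. Each flag is assigned to at most one cell, and the discarded incidences at a given cell involve fewer than $D$ primes.

Call an edge $e$ \emph{good} if both ends are assigned to $c(e)$, and \emph{bad} otherwise. We now orient the bad edges. If exactly one end of $e$ is assigned to $c(e)$, we direct $e$ away from that end. The edges of this kind that leave a given flag lead to fewer than $D$ primes.

Next, consider any nonempty family of edges $e$ with both ends discarded at $c(e)$. Some end of an edge in the family is joined, within the family, to flags with fewer than $2D$ primes. Otherwise the incidences $(u,c(e))$ coming from the family would form a branching set, since the edges with any one cell lead to fewer than $D$ primes. We direct all edges of the family at this flag away from it, remove them from the family, and repeat.

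In total, the bad edges leaving any flag lead to fewer than $3D$ primes. So the weights at their tails sum to at most $3DN$, and those at their heads to at most $N^2$. By Cauchy--Schwarz, the bad edges have energy at most $2\sqrt{3/K}$.

\textbf{Step 4: The new web.}
Write $v\to_pc$ if $(v,p)$ is assigned to $c$, and put
$$
\psi_p(c)=\Big(\sum_{v\to_pc}\omega(v)\Big)^{1/2},\qquad\phi(c)=\frac1N\sum_{p\in\cP}\psi_p(c).
$$
By Cauchy--Schwarz, the good edges with cell $c$ and primes $\{p,p'\}$ have energy at most $2N^{-2}\psi_p(c)\psi_{p'}(c)$. Hence all good edges together have energy at most $\sum_c\phi(c)^2$.

Let $\cV'$ be the set of cells whose assigned flags involve at least $D$ primes. It has at most $K^jN/D=K^{j+1}$ elements at each position, and each element has the required children. Since $\sum_c\psi_p(c)^2\le1$ for every $p$,
$$
\sum_{c\notin\cV'}\phi(c)^2\le\frac D{N^2}\sum_{c,p}\psi_p(c)^2\le\frac1K .
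$$
It follows that $\Phi:=\sum_{c\in\cV'}\phi(c)^2\ge\lambda-4K^{-1/2}>0$. We give $c\in\cV'$ the mass $\phi(c)^2/\Phi$.

Put $\phi_p(v)=\phi(c)\sqrt{\omega(v)}/\psi_p(c)$ if $v\to_pc\in\cV'$, and $\phi_p(v)=0$ if there is no such $c$. Then
\begin{equation}\label{eq:masses}
\sum_{v\to_pc}\phi_p(v)^2\le\phi(c)^2,\qquad
\Phi=\sum_{v\in\cV}\sqrt{\omega(v)}\,\frac1N\sum_{p\in\cP}\phi_p(v).
\end{equation}
Consider a vertex $v$ and an unordered pair $p\ne p'$ with $v\to_pc\in\cV'$ and $v\to_{p'}c'\in\cV'$. We join the flags $(c,p')$ and $(c',p)$ by an edge, with weights $\phi_p(v)^2/\Phi$ and $\phi_{p'}(v)^2/\Phi$ respectively. Both flags have position $i_v+s(p)+s(p')$, and \eqref{eq:child} gives $\|p\theta_c-p'\theta_{c'}\|\le4K\eps_j=P\eps_{j+1}$. The condition on the weights is the first part of \eqref{eq:masses}. We have thus defined a web of level $j+1$.

Let $\lambda'$ be its energy. Applying Cauchy--Schwarz to the second part of \eqref{eq:masses} gives
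$$
\Phi^2\le\frac1{N^2}\sum_v\sum_{p,p'}\phi_p(v)\phi_{p'}(v)\le\Phi\lambda'+\frac\Phi N .
$$
Hence $\lambda'\ge\Phi-1/N\ge\lambda-5K^{-1/2}$.
\end{proof}

\subsection{Iteration}

Assume the hypothesis of Theorem \ref{thm:inverse}. Let $\cV_0$ consist of the vertices $v_i=(i,\theta_i)$, $i\in I$. Each quadruple in \eqref{eq:quadruples}, taken together with its reverse, gives one edge between $(v_i,p')$ and $(v_{i'},p)$. With all masses and weights equal to $1/|I|$, this is a web of level $0$ and energy at least $1/W$.

Let $k\le W$. Since $5kK^{-1/2}\le1/(2W)$, we may apply Lemma \ref{lm:lifting} $k$ times. We obtain nonempty sets $\cV_1,\dots,\cV_k$. Fix $v^*=(i^*,\theta^*)\in\cV_k$. Passing $r\le k$ times to a child, through primes with product $U$, leads from $v^*$ to a vertex $v\in\cV_{k-r}$. By \eqref{eq:child},
\begin{equation}\label{eq:descendant}
\|U\theta^*-\theta_v\|\le\sum_{l=1}^r(2P)^{r-l}\,2K\eps_{k-l}\le\tfrac12(2P)^r\eps_k .
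\end{equation}
We also have $0\le\log U-\Delta(i^*-i_v)\le r\Delta$. At least $D^r/r!$ distinct integers $U$ arise in this way.

\subsection{Long windows: proof of Theorem \ref{thm:inverse} in setting (I)}\label{sec:descent I}

We use Vinogradov's lemma in the following form \cite[Lemma 3.2]{GT}. Let $0<\eta<1/2$ and $0<\eps\le\eta/2$. Suppose that $n\alpha$ lies in a fixed arc of length $\eps$ for at least $\eta M\ge2$ out of $M$ consecutive integers $n$. Then $\|q\alpha\|\ll\eps\eta^{-O(1)}/M$ for some $1\le q\ll\eta^{-O(1)}$.

Take $r=k=\lceil1/\kappa\rceil$. We obtain at least $P^kK^{-2k}$ integers $U$, each attached to an index $i\in I$ with
$$
\|U\theta^*-\theta_i\|\le(8K)^k/H,\qquad U=(x_{i^*}/x_i)(1+O(\Delta)).
$$
The integers attached to a given $i$ lie among $M\asymp\Delta P^k\ge H$ consecutive integers. Hence $\gg K^{-2k}\Delta^{-1}$ indices occur. Since $|I|\ll\Delta^{-1}$, one of them has $\gg K^{-2k}M$ integers attached to it.

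Vinogradov's lemma now gives $\theta^*=a/q+\beta$ with $q\le K^{O_\kappa(1)}$ and $|\beta|\le K^{O_\kappa(1)}/(HM)$. Put $t=\beta x_{i^*}$. As $x_{i^*}\asymp XP^k$, we have
$$
|t|\le K^{O_\kappa(1)}X^2/H^2,\qquad|U\beta-t/x_i|\le K^{O_\kappa(1)}/H .
$$
The theorem follows with $a_i=Ua$, provided that $C_\kappa$ is large enough. \qed

\subsection{Short windows: proof of Theorem \ref{thm:inverse} in setting (II)}

Now take $k=\lceil\cL\rceil$, so that $X\le K^k$. The factor $(8K)^k$ is no longer acceptable. We instead descend one level at a time, restoring the precision and the density at each level.

\textbf{Step 1: A rational approximation at the top.}
The vertices of each $\cV_j$ occupy $O(k/\Delta)$ positions, so $|\cV_j|\le XK^k\le K^{2k}$. Let $r=\lfloor k/450\rfloor+1$. Then $D^r/r!\ge P^{0.9r}>K^{2k}$ and $(2P)^r\le K^{4k}$. So two distinct products $U,U'\le K^{4k}$ lead to the same vertex. By \eqref{eq:descendant} we have $\|(U-U')\theta^*\|\le K^{4k}\eps_k$, and therefore
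$$
\theta^*=a^*/q+\beta,\qquad(a^*,q)=1,\qquad q\le K^{4k},\qquad|\beta|\le K^{4k}\eps_k .
$$
Fewer than $D/2$ primes of $\cP$ divide $q$.

\textbf{Step 2: Mixing.}
Equip $G=\R\times(\Z/q\Z)^\times$ with the product $\nu$ of Lebesgue measure and the uniform probability measure. For $p\nmid q$, put $d_p(y,a)=(y-\log p,pa)$. Let $A,A'\subset G$ have measure at most $1$. Suppose that, for each $a$, the slice $\{y:(y,a)\in A\}$ is a union of at most $e^{2W}$ intervals. We claim that
\begin{equation}\label{eq:mixing}
\frac1N\sum_{\substack{p\in\cP\\p\nmid q}}\nu(A\cap d_p^{-1}A')\ll K\nu(A)\nu(A')+K^{-48}\sqrt{\nu(A)\nu(A')}+e^{-K/3}.
\end{equation}
Indeed, put $\widehat{\mathbf 1}_A(\chi,\tau)=\int_A\chi(a)e^{-i\tau y}\,d\nu$. By Plancherel's formula on $G$, the left side is at most
$$
\sum_{\chi\bmod q}\int_\R|\Pi(\chi,\tau)|\,|\widehat{\mathbf 1}_A(\chi,\tau)|\,|\widehat{\mathbf 1}_{A'}(\chi,\tau)|\,d\tau .
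$$
For $|\tau|\le e^K$ we insert \eqref{eq:short}. Its first term is nonzero for at most two characters, and for these we use $|\widehat{\mathbf 1}_A|\le\nu(A)$ and $|\widehat{\mathbf 1}_{A'}|\le\nu(A')$. For its second term we use Cauchy--Schwarz and Plancherel. For $|\tau|>e^K$ we use Cauchy--Schwarz and the bound $\sum_\chi|\widehat{\mathbf 1}_A(\chi,\tau)|^2\le4e^{4W}\tau^{-2}$. These three contributions give \eqref{eq:mixing}.

\textbf{Step 3: Descent.}
For real $t$ and $y_0$, let $A_j(t,y_0)$ be the set of $(y,a)\in G$ with $y_0\le y\le y_0+1$ for which some $v\in\cV_j$ satisfies
\begin{equation}\label{eq:witness}
|y-\Delta i_v|\le(k-j+1)\Delta,\qquad\|\theta_v-a/q-te^{-y}\|\le\eps_j .
\end{equation}
We construct sets $A_j=A_j(t_j,y_j)$, for $j=k,\dots,0$, such that
\begin{equation}\label{eq:growth}
\nu(A_j)\ge\min(c_0K^{-3},K^{-8j}),
\end{equation}
where $c_0>0$ is a small absolute constant. Take $y_k=\Delta i^*$ and $t_k=\beta e^{y_k}$. Then $A_k$ contains $[y_k,y_k+K^{-4k}]\times\{a^*\}$, which gives \eqref{eq:growth} for $j=k$.

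Suppose that $A_{j+1}$ has been constructed, and let $(y,a)\in A_{j+1}$. The corresponding vertex has a $p$-child $v\in\cV_j$ for at least $D/2$ primes $p\nmid q$. The point $(y',a')=d_p(y,a)$ then satisfies the first condition in \eqref{eq:witness}, and
$$
\|\theta_v-a'/q-t_{j+1}e^{-y'}\|\le2K\eps_j+2P\eps_{j+1}=10K\eps_j .
$$
Moreover, $y'$ lies in one of two unit intervals $[\tilde y,\tilde y+1]$ that depend only on $y_{j+1}$. It follows that
$$
(y',a')\in A_j(t_{j+1}+n\eps_je^{\tilde y},\tilde y)\quad\text{for some integer }|n|\le30K .
$$
There are $O(K)$ choices for $(n,\tilde y)$. One of them therefore defines a set $A_j$ with
$$
\frac1N\sum_{\substack{p\in\cP\\p\nmid q}}\nu(A_{j+1}\cap d_p^{-1}A_j)\gg K^{-2}\nu(A_{j+1}).
$$
Throughout the construction we have $0\le y_j\le\cL^2$, and hence $|t_j|\le e^W$. So each slice of $A_{j+1}$ is a union of at most $K^{2k}(e^W+3)\le e^{2W}$ intervals, and \eqref{eq:mixing} applies. Its last term is negligible, since $\nu(A_{j+1})\ge K^{-8k}\ge e^{-W}$. We conclude that $\nu(A_j)\gg K^{-3}$ or $\nu(A_j)\gg K^{92}\nu(A_{j+1})$, with absolute implied constants. This proves \eqref{eq:growth}.

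\textbf{Step 4: Bounding $q$ and $t$.}
Write $t=t_0$. We have $\nu(A_0)\gg K^{-3}$, and $\cV_0$ has at most one vertex at each position. For a given $y$, the conditions \eqref{eq:witness} thus allow $O(k)$ vertices, and $O(1+q/H)$ residues $a$ for each vertex. Since $q/\varphi(q)\ll\log2q\ll\cL^2$, we get
$$
K^{-3}\ll\frac{k(1+q/H)}{\varphi(q)}\ll\cL^3\Big(\frac1q+\frac1H\Big).
$$
Hence $q\ll K^3\cL^3$, and so $q\le B$.

Suppose that $t\ne0$, and put $b=|t|\Delta/X$. In the relevant range, the derivative of $te^{-y}$ has size $\asymp b/\Delta$. For given $v$ and $a$, the set of $y$ satisfying \eqref{eq:witness} therefore has measure $\ll(kb+1)\Delta/(bH)$. Summing over the $O(\Delta^{-1})$ vertices gives
$$
K^{-3}\ll\frac kH+\frac1{bH}.
$$
Thus $b\ll K^3/H$, and so $|t|\le BX^2/H^2$.

Every vertex $v_i$ that satisfies \eqref{eq:witness} for some $(y,a)\in A_0$ now has
$$
\|\theta_i-a/q-t/x_i\|\le H^{-1}+O(kK^3/H)\le B/H .
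$$
Each vertex accounts for measure $O(k\Delta)$ in $A_0$. So there are $\gg K^{-3}/(k\Delta)$ such vertices, which is more than $B^{-1}\Delta^{-1}$. \qed

\section{From Exponential Sums to Mini-Squares}\label{sec:circle}

Put $Q=V^3$. Let $\mathfrak M\subset\T$ be the union of the disjoint arcs $\{a/q+\beta:|\beta|\le Q/H\}$ with $q\le Q$ and $(a,q)=1$. Let $\mathfrak m$ be its complement.

\subsection{Minor arcs}

\begin{prop}\label{prop:minor}
For all but at most $V^{-1}\Delta^{-1}$ indices $i\in\cI$, we have $\sup_{\theta\in\mathfrak m}|S_i(\theta)|\le H/V$.
\end{prop}

\begin{proof}
Suppose that there is a set $I\subset\cI$ with $|I|>V^{-1}\Delta^{-1}$, and points $\theta_i\in\mathfrak m$ with $|S_i(\theta_i)|>H/V$ for $i\in I$. Put $L=H/P$ and write
$$
S_i(\theta_i)=\frac2\sigma\sum_{p\in\cP}G_{i,p},\qquad G_{i,p}=\sum_{n:\ pn\in I_i}g(n)e(np\theta_i)\ll L\cL .
$$
The mean of $|G_{i,p}|$ over $p$ is $\gg L/V$. So, for a small constant $c>0$, at least $|I|N/V^2$ pairs $(i,p)$ satisfy $|G_{i,p}|\ge2cL/V$. Call these pairs large.

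The sum $G_{i,p}$ runs over a subinterval of $J_j=(x_{j-1},x_{j+3}]$, where $j=i-s(p)$. There are $O(\Delta^{-1})$ possible values of $j$, and each $J_j$ has length $\asymp L$. Cut $J_j$ into $\lceil V^2\rceil$ equal pieces. Let $\Gamma_j$ be the set of $\alpha\in\T$ such that $|\sum_{n\in J}g(n)e(n\alpha)|\ge cL/V$ for some union $J$ of consecutive pieces. Moving the endpoints of $G_{i,p}$ to division points changes it by $O(L\cL/V^2)$. Hence $p\theta_i\in\Gamma_j$ for every large pair.

There are $O(V^4)$ choices of $J$. For each of them, the large sieve inequality allows $O(V^2\cL^2)$ such points $\alpha$ that are $1/L$-separated. So $\Gamma_j$ is covered by at most $V^7$ arcs of length $1/L$.

Label each large pair by $j$ and by one of these arcs containing $p\theta_i$. By Cauchy--Schwarz, the number of ordered couples of large pairs with the same label is
$$
\gg(|I|N/V^2)^2\,\Delta V^{-7}\ge|I|N^2V^{-12}.
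$$
At most $|I|N$ of these have equal primes, and the others satisfy \eqref{eq:quadruples}. As $W=V^{13}$, Theorem \ref{thm:inverse} applies.

The theorem provides $q$, $t$, and at least $B^{-1}\Delta^{-1}$ indices with $\theta_i=a/q+\beta$ and $|\beta-t/x_i|\le B/H$. At least one of these indices is not exceptional in Proposition \ref{prop:structured}. For that index,
$$
|\gamma(a/q)T_i(\beta)|\ge H/(2V).
$$
Since $T_i(\beta)\ll\min(H,|\beta|^{-1})$, this forces $|\beta|\ll V/H$. It also forces $\varphi(q')\ll V$, where $q'$ is the reduced denominator of $a/q$. Hence $\theta_i\in\mathfrak M$, which is a contradiction.
\end{proof}

\subsection{The circle method in a window: proof of Theorem \ref{thm:additive}}

Call $i\in\cI$ good if it satisfies the bound of Proposition \ref{prop:minor}, and also the conclusion of Proposition \ref{prop:structured} for $t=0$ and every $q\le Q$. All but $O(V^{-1}\Delta^{-1})$ indices are good. Each $\ell\in(X/2,X]$ lies in $(x_{i+1},x_{i+2}]$ for a unique $i\in\cI$. After excluding $O(X/V)$ values of $\ell$, we may assume that this index is good. For odd $\ell$ put $n=2\ell$ and
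$$
R(n)=\sum_{\substack{m_1,m_2\in I_i\\m_1+m_2=n}}w(m_1)w(m_2)=\int_\T S_i(\theta)^2e(-n\theta)\,d\theta .
$$

By Bessel's inequality and Parseval's identity,
$$
\sum_{n\in\Z}\Big|\int_{\mathfrak m}S_i(\theta)^2e(-n\theta)\,d\theta\Big|^2\le\frac{H^2}{V^2}\sum_{m\in I_i}w(m)^2\ll\frac{H^3\cL^4}{V^2}.
$$
So the minor arcs contribute at most $H/\cL$ to $R(n)$, apart from $O(H/V)$ values of $n$ for each $i$. This excludes $O(X/V)$ further values of $\ell$.

The major arcs have measure $O(Q^3/H)$. By Proposition \ref{prop:structured} they contribute
$$
\mathfrak S(n,Q)\int_{|\beta|\le Q/H}T_i(\beta)^2e(-n\beta)\,d\beta+O(Q^3HB^{-2}),
$$
where
$$
\mathfrak S(n,Q)=\sum_{q\le Q}\mathfrak a_q(n),\qquad
\mathfrak a_q(n)=\sum_{\substack{a\bmod q\\(a,q)=1}}\gamma(a/q)^2e(-an/q).
$$
The integral equals the length of $I_i\cap(n-I_i)$ up to $O(H/Q)$, so it is $\gg H$.

By the Chinese remainder theorem, $\mathfrak a_q(n)$ is multiplicative in $q$. Since $n\equiv2$ (mod $4$), we have $\mathfrak a_2(n)=1$ and $\mathfrak a_4(n)=2$. For an odd prime $p$, the value $\mathfrak a_p(n)$ is $1/(p-1)$ if $p\mid n$, and $-1/(p-1)^2$ otherwise. At all other prime powers $\mathfrak a_q(n)$ vanishes. Consequently
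$$
\sum_{q\ge1}\mathfrak a_q(n)\ge4\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)>2 .
$$
Moreover $\mathfrak a_q(n)\ll(q,n)/\varphi(q)^2$, so that
$$
\sum_{\substack{n\le2X\\n\equiv2\ (4)}}\ \sum_{q>Q}|\mathfrak a_q(n)|\ll X\sum_{q>Q}\frac{d(q)}{\varphi(q)^2}\ll XQ^{-1/2}.
$$
Thus $\mathfrak S(n,Q)\ge1$ with $O(X/V)$ exceptions.

For all remaining $\ell$ we have $R(2\ell)\gg H$. The term $m_1=m_2$ contributes $O(\cL^4)$, so some term with $m_1>m_2$ is nonzero. We take $z=m_1-\ell=\ell-m_2$, which is at most $2H$. \qed

\subsection{Linnik's conjecture: proof of Theorems \ref{thm:eps} and \ref{thm:main}}

Let $z$ be as in Theorem \ref{thm:additive}. All prime factors of $\ell^2-z^2$ are $\equiv1$ (mod $4$), so $\ell^2-z^2=x^2+y^2$ with $\gcd(x,y)=1$. Hence $z(\ell)\le2H$.

For Theorem \ref{thm:eps} we may assume that $A\ge10$ and $\eps\le1$. We use setting (I) with $\kappa=\eps/24$. Then $2H=2X^{\eps/2}\le\ell^\eps$, and it remains to sum over dyadic ranges.

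For Theorem \ref{thm:main} we use setting (II) with $H=Z/2$, that is, with $V=(Z/2)^{1/780000}$. We apply it to the dyadic ranges $(X'/2,X']$ with $X^{1/2}\le X'\le X$. The hypotheses on $Z$ give $V\ge(\log X')^{10}$ and $H\le X'^{1/2}$, as required. The number of exceptions is $O(X^{1/2}+X/V)$, which is $O(XZ^{-1/10^6})$. \qed

\subsection{The lower bound: proof of Proposition \ref{prop:lower}}

We may assume that $Z\le\log X$ and $\ell>1$. Consider a primitive solution with $0<z\le Z$. A prime $p\equiv3$ (mod $4$) that divides $x^2+y^2=(\ell+z)(\ell-z)$ does so to an even power, and it divides both $x$ and $y$. By primitivity $p\nmid z$, so $p$ divides only one of the two factors. It follows that $\ell+z$ and $\ell-z$ are both sums of two squares. For a fixed $z$, the upper bound sieve \cite{Rie} shows that the number of such $\ell\le X$ is
$$
\ll\frac X{\log X}\prod_{p\mid z}\Big(1+\frac1p\Big).
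$$
The product is bounded on average, and summing over $z\le Z$ gives the claim. \qed

\subsection{Proof of Corollaries \ref{coro:polylog} and \ref{coro:spacing}}

Apply Theorem \ref{thm:main} with $Z=(\log X)^{10^7}$. There are $O(X(\log X)^{-10})$ exceptions, which is negligible even among the primes. This gives the upper bound in Corollary \ref{coro:polylog} for any $C>10^7$. The lower bound follows from Proposition \ref{prop:lower}.

Distinct points of $\ell^{-1}\Z^3$ are at least $\ell^{-1}$ apart. On the other hand, $\Omega_\ell$ contains two points of the form $\ell^{-1}(x,y,\pm z(\ell))$, whose distance is $2z(\ell)/\ell$. This proves Corollary \ref{coro:spacing}. \qed

\end{document}
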